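\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rel}{\ge_{\rm rel}}
\newcommand{\norel}{\ngeq_{\rm rel}}
\newcommand{\sccv}{>_{\rm c}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\TV}{\mathrm{TV}}

\title{Comparative Risk Aversion under Arbitrary Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
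\maketitle

\begin{abstract}
When choices are noisy, a more risk-averse individual can end up with a riskier distribution of payoffs than a less risk-averse one. We characterize when such reversals are absent, without assuming a functional form for noise. For continuous choice rules on lists of binary questions, and for random expected utility on single menus, there is a dichotomy: either one Bernoulli function ranks every difference between the two individuals' choices, or the difference between their payoff distributions can be made to point in any direction. If preferred lotteries are chosen more often than not, avoiding reversals forces a common Fechnerian structure on noise, outside degenerate cases. Random parameter models, the standard alternative, avoid reversals for all shock distributions only on two-dimensional utility families. For CARA and CRRA they have three-lottery reversals of nearly the largest conceivable size. Finally, when the shape of noise is misspecified, the choice of questions can drive the logit or probit estimates of a whole population to almost any prescribed values.
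\end{abstract}

\section{Introduction}

To measure risk aversion from noisy choices, an analyst must pair a model of preferences with a model of noise. The pairing is useful only if it preserves the meaning of ``more risk-averse.'' The usual pairing, logit or probit noise with CARA or CRRA utility, does not \citep{wilcox2011,blavatskyy2011,ab2018}.

Three repairs have been proposed. One can rescale the noise from one comparison to the next \citep{wilcox2011,ks2024}, move the noise into the risk coefficient \citep{ab2018}, or change the utility family \citep{sw2026}. Each proposal is supported by results about a particular class of models. In this paper we ask which forms of noise, among all possible ones, preserve comparisons of risk aversion.

We use the criterion of \citet{sw2026}. An individual's random choice induces a distribution over prizes. There is a \emph{reversal} if the distribution induced by the more risk-averse individual is a mean-preserving spread of the other's. We apply this criterion to single menus and to \emph{questionnaires}, that is, lists of binary questions of which one is drawn for payment. Expected utility maximizers who choose without noise never produce a reversal in either setting.

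For an example, suppose that Alma and Boris follow a CRRA random parameter model. Their baseline coefficients are $1$ and $1/2$. Each receives a shock that equals $0$ with probability $2/3$ and $1/2$ with probability $1/3$. They choose from the menu in Table~\ref{tab:example}. Alma's induced lottery is obtained from Boris's by taking mass from \$16 and dividing it between \$4 and \$64, with no change in the mean. She is more risk-averse for each value of the shock, and she bears more risk with no compensation.

\begin{table}[H]
\centering
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lccccc}
\toprule
 & \$1 & \$4 & \$16 & \$64 & Chosen at coefficient\\
\midrule
$X_1$ & 0.20 & 0.30 & 0.30 & 0.20 & $1/2$\\
$X_2$ & 0.29 & 0.04 & 0.54 & 0.13 & $1$\\
$X_3$ & 0.11 & 0.60 & 0.01 & 0.28 & $3/2$\\
\midrule
Boris: $\frac23X_1+\frac13X_2$ & 69/300 & 64/300 & 114/300 & 53/300 &\\[2pt]
Alma: $\frac23X_2+\frac13X_3$ & 69/300 & 68/300 & 109/300 & 54/300 &\\
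\bottomrule
\end{tabular*}
\caption{A reversal in a CRRA random parameter model.}
\label{tab:example}
\end{table}

Our main result is a dichotomy. Either a single Bernoulli function $v$ always weakly prefers the first individual's induced lottery to the second's, or \emph{anything goes}: the difference between the two induced lotteries can be made to point in any direction. Reversals are absent exactly when $v$ exists and can be taken concave. We prove this for arbitrary continuous choice rules on questionnaires (Theorem~\ref{th:dichotomy}) and for arbitrary random expected utility rules on single menus (Theorem~\ref{th:reu}). The existence of $v$ is restrictive enough that we can classify the models that have it.

\medskip
We first consider rules under which each individual picks her preferred lottery more often than not. Here $v$ must be a weighted difference of the two utilities, and if no such concave $v$ works, three questions generate a reversal (Theorem~\ref{th:weak}). This requires no continuity. For CARA and CRRA with unbounded prizes, the only escape is for the more risk-averse individual to be at least as accurate as the other on every question where they agree, however close she is to indifference. For a whole family of utilities, the absence of reversals forces continuous noise to be Fechnerian, outside degenerate cases: on each question, everyone's choice probability is the same nondecreasing function of her normalized utility difference (Theorem~\ref{th:fechner}). Thus the structure that has been blamed for reversals is necessary for avoiding them.

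We next consider random expected utility. There is no reversal on any menu if and only if the two random utilities can be coupled so that, whenever they differ, a weighted difference of them equals one fixed concave function (Theorem~\ref{th:reu}). Being more risk-averse in every realization is far from enough. All CARA and CRRA random parameter models with atomless shocks have reversals on menus of three lotteries, and we determine how large these can be (Proposition~\ref{prop:rpm}). If Alma's and Boris's coefficients have disjoint ranges, there is a menu from which Boris's induced lottery is 99\% a sure \$50 and Alma's is 99\% a coin flip between \$1 and \$99. The only utility families that avoid reversals for all shock distributions are two-dimensional (Proposition~\ref{prop:line}).

Finally, we turn to estimates. The score of a logit likelihood is the difference between two induced lotteries, the subject's and the model's, so the same reasoning applies. If the analyst has the right utility family but the wrong shape of noise, any questionnaire can be extended so that the limiting estimates of all subjects take almost any prescribed values (Theorem~\ref{th:estimates}). In particular, the choice of questions alone can produce any ranking of the subjects by risk aversion.

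\subsection{Related Literature}

The closest paper is \citet{sw2026}. They show that, for weak utility models with a smooth link and a continuous noise scale, and for smooth additive perturbed utility, some specification of noise avoids reversals if and only if the two utilities have a bounded curvature ratio. They introduce the criterion we use, under the name \emph{compound reversal}. They also give examples of compound reversals in CARA and CRRA random parameter models, and refer to a companion manuscript on that topic, which we have not seen. We characterize the reversal-free pairs of choice rules themselves. They leave discontinuous noise as an open problem. Theorem~\ref{th:weak} covers all such noise, but for questionnaires, which are a more demanding test than their single binary menus.

\citet{wilcox2011}, \citet{blavatskyy2011}, \citet{ab2018} and \citet{ks2024} ask whether the probability of the safer option rises with risk aversion, one question at a time. Corollary~\ref{cor:sure} shows that a strict version of this property conflicts with monotonicity across questions. Comparing risk aversion through a concave difference of utilities goes back to \citet{ross1981}. That separately reasonable choices can combine into a dominated one is a theme of \citet{rw2009}, who study sums of payoffs under deterministic choice.

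Random expected utility was axiomatized by \citet{gp2006}. One step of Theorem~\ref{th:reu} is known in finite dimensions from work on temptation. For a \emph{given} function $v$, \citet{dl2012} characterize when one distribution of utilities yields a higher expected $v$ than another on every menu, with finitely many prizes, and \citet{ails2019} extend this to distributions with finite-dimensional support. CARA and CRRA random parameter models generally have infinite-dimensional support, so we prove the step without that restriction. The main new point of the theorem is that some $v$ must exist unless anything goes.

The dependence of misspecified estimators on weights is studied by \citet{gl1983} for regression and by \citet{act2025} for moment estimators. Theorem~\ref{th:estimates} shows that the space of lotteries is rich enough to make this dependence essentially unlimited, for many subjects at once.

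\section{Preliminaries}

Prizes lie in an open interval $I\subseteq\R$. A \emph{lottery} is a finitely supported distribution on $I$, and $\delta_x$ is the lottery that pays $x$ for sure. For finite $Z\subset I$, we write $\Delta(Z)$ for the lotteries supported in $Z$. Let $E$ be the vector space of finitely supported signed measures on $I$ with total mass zero. Its elements are the multiples of differences of lotteries.

For $v\colon I\to\R$ we write $V(\xi)=\sum_x v(x)\xi(x)$, and similarly for other letters. Every linear functional on $E$ has this form. Functions are \emph{independent} if no nontrivial linear combination of them is constant, or equivalently if their functionals are linearly independent on $E$.

A \emph{utility} is a strictly increasing and strictly concave function on $I$. We say that $u_A$ is \emph{more risk-averse} than $u_B$ if it is a concave, non-affine transformation of $u_B$. The two are then independent. A family $\{u_a\}_{a\in\cA}$ with $\cA\subseteq\R$ is \emph{ordered} if $u_a$ is more risk-averse than $u_b$ whenever $a>b$. It is \emph{two-dimensional} if no three of its members are independent. The CARA and CRRA families are given by $u_a'(x)=\ee^{-ax}$ and $u_a'(x)=x^{-a}$ for $a>0$, with $I\subseteq(0,\infty)$ for CRRA. In each family, any finite set of distinct members is independent.

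Following \citet{sw2026}, we write $u_A\rel u_B$ if $u_A-\tau u_B$ is concave for some $\tau>0$. When $I$ is unbounded above, $u_a\norel u_b$ for all CARA or CRRA coefficients $a>b$, because $u_b''/u_a''$ is unbounded.

We write $S\sccv R$ if $S\ne R$ and $V(S)\ge V(R)$ for all concave $v$. Then $U(S)>U(R)$ for every utility $u$. The set
\[
K=\{c(S-R): c>0,\ S\sccv R\}
\]
is convex, and a function $v$ is concave if and only if $V\ge0$ on $K$.

A \emph{menu} is a finite set of lotteries, and a \emph{question} is a menu with two elements. A \emph{rule} $\rho$ assigns choice probabilities $\rho^M$ to menus, and $\rho(X,Y)$ denotes the probability of $X$ in the question $\{X,Y\}$. The lottery \emph{induced} by individual $i$ is
\[
L_i(M)=\sum_{X\in M}\rho_i^M(X)\,X.
\]
A \emph{questionnaire} $\cQ$ is a finite list of questions $\{X_j,Y_j\}$ with positive weights $\lambda_j$ that sum to one. It induces $L_i(\cQ)=\sum_j\lambda_jL_i(\{X_j,Y_j\})$. This is the distribution of a subject's earnings in an experiment that pays for one randomly drawn answer.\footnote{A questionnaire can be viewed as a single menu whose options are the possible answer sheets. Our formula then expresses the usual assumption that each question is answered as it would be in isolation.} For both menus and questionnaires we write $D=L_A-L_B$.

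\begin{definition}
A menu or questionnaire generates a \emph{reversal} if $L_B\sccv L_A$, that is, if $D\in-K$. \emph{Anything goes} on menus (on questionnaires) if for all lotteries $P\neq Q$ there is a menu (a questionnaire) with $D=\varepsilon(P-Q)$ for some $\varepsilon>0$.
\end{definition}

Throughout, $A$ is the individual who is supposed to be more risk-averse. When anything goes, her induced lottery can be made safer or riskier than $B$'s, and better or worse in first-order dominance.

\section{Continuous Models}

A rule is \emph{continuous} if, for each finite $Z$, $\rho(X,Y)$ is continuous on pairs of distinct lotteries in $\Delta(Z)$. Nothing is required as $X$ and $Y$ approach each other. In this section we do not assume that rules are related to any utility function.

\begin{theorem}\label{th:dichotomy}
Let $\rho_A$ and $\rho_B$ be continuous rules that differ on some question. Exactly one of the following holds.
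\begin{enumerate}
\item[(i)] Anything goes on questionnaires.
\item[(ii)] There is a function $v$ such that $\rho_A(X,Y)>\rho_B(X,Y)$ implies $V(X)>V(Y)$.
\end{enumerate}
No questionnaire generates a reversal if and only if (ii) holds with a concave $v$.
\end{theorem}

Sufficiency follows from the identity
\begin{equation}\label{eq:D}
D(\cQ)=\sum_j\lambda_j\big(\rho_A(X_j,Y_j)-\rho_B(X_j,Y_j)\big)(X_j-Y_j).
\end{equation}
Under (ii), $V$ is positive on each nonzero term, so $V(D)>0$ whenever $D\ne0$. This excludes (i), and it excludes reversals if $v$ is concave. Necessity is proved in Appendix~\ref{ap:dichotomy}. The point is that questionnaires can be merged, so the attainable directions of $D$ form a convex cone.

One natural goal for a noise model is that a more risk-averse individual should take a sure payment more often. The theorem shows what happens when this goal is fully met.

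\begin{corollary}\label{cor:sure}
Let $\rho_A$ and $\rho_B$ be continuous, and suppose that $\rho_A(\delta_x,Y)>\rho_B(\delta_x,Y)$ whenever $x$ lies strictly between the lowest and highest prizes of $Y$. Then anything goes on questionnaires.
\end{corollary}

Indeed, (ii) would give $v(x)>pv(y)+(1-p)v(z)$ for all $y<x<z$ and $p\in(0,1)$. Letting $p$ tend to $0$ and $1$ shows that $v$ is constant on the open interval $I$, a contradiction. The corollary applies, for instance, to logit in certainty equivalents with a common scale, for any two utilities whose certainty equivalents are strictly ranked on nondegenerate lotteries.

\section{Weak Utility Models}

We call $\rho$ a \emph{weak utility rule} for $u$ if
\[
\rho(X,Y)\ge\tfrac12\iff U(X)\ge U(Y).
\]
This covers logit, probit, contextual utility, constant error rates, and any dependence of the noise scale on the individual and the question.

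\subsection{Characterization}

\begin{theorem}\label{th:weak}
Let $\rho_A$ and $\rho_B$ be weak utility rules, with $u_A$ more risk-averse than $u_B$. Consider the condition that, for some $\tau\ge0$,
\begin{equation}\label{eq:star}
v=u_A-\tau u_B\text{ is concave, and }\ V(X)>V(Y)\implies\rho_A(X,Y)\ge\rho_B(X,Y).
\end{equation}
\begin{enumerate}
\item[(a)] If the condition fails, a questionnaire with at most three questions generates a reversal.
\item[(b)] If the rules are continuous, the condition holds if and only if no questionnaire generates a reversal. In that case $\tau>0$, and the implication in \eqref{eq:star} also holds when $V(X)=V(Y)$.
\item[(c)] If $u_A\norel u_B$, no questionnaire generates a reversal if and only if
\begin{equation}\label{eq:accurate}
U_A(X)>U_A(Y)\implies\rho_A(X,Y)\ge\rho_B(X,Y).
\end{equation}
When \eqref{eq:accurate} fails, two questions suffice.
\end{enumerate}
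\end{theorem}

Theorem~\ref{th:weak} is proved in Appendix~\ref{ap:weak}. For the idea behind (c), take a question on which $A$ and $B$ agree but $A$ errs more often. Add a question on which they disagree, so that each leans toward her own favorite. When $u_A\norel u_B$, the second question can be chosen so that the two effects add up to a mean-preserving spread.

Condition \eqref{eq:accurate} holds in the constant error model of \citet{hc1994} if $A$ has the lower error rate. It fails whenever both rules are continuous on the lotteries with some fixed support of three prizes. To see this, start from a question on which $A$ is indifferent and $B$ strictly prefers $X$, and improve $X$ slightly. Hence CARA and CRRA with unbounded prizes cannot be rescued by contextual utility, or by any other noise under which choice probabilities pass continuously through one half.

\subsection{The Necessity of Fechnerian Noise}

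An empirical model assigns a rule $\rho_a$ to each member of a family of utilities. We call the model \emph{reversal-free} if, for all $a>b$, no questionnaire generates a reversal between $\rho_a$ and $\rho_b$. We call it \emph{nondegenerate} if distinct rules never coincide locally: for $a\ne b$, there is no question such that $\rho_a=\rho_b$ on a neighborhood of it in every $\Delta(Z)^2$ that contains it.

\begin{theorem}\label{th:fechner}
Let $\{u_a\}_{a\in\cA}$ be an ordered family that is not two-dimensional, and let $\{\rho_a\}$ be a nondegenerate model of continuous weak utility rules. The model is reversal-free if and only if there are numbers $\sigma_a>0$ and nondecreasing functions $F_{X,Y}$ such that
\begin{equation}\label{eq:fechner}
\rho_a(X,Y)=F_{X,Y}\left(\frac{U_a(X)-U_a(Y)}{\sigma_a}\right)
\end{equation}
and $u_a/\sigma_a-u_b/\sigma_b$ is concave for all $a>b$.
\end{theorem}

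Sufficiency follows from Theorem~\ref{th:dichotomy} with $v=u_a/\sigma_a-u_b/\sigma_b$. Necessity is proved in Appendix~\ref{ap:fechner}.

In \eqref{eq:fechner}, the shape and scale of noise may depend on the question, for example through its complexity. But this dependence must be the same for everyone. Individuals may differ in noise only through the single number $\sigma_a$. \citet{sw2026} use the special case in which $F_{X,Y}$ does not depend on the question to show that reversals can be avoided. Theorem~\ref{th:fechner} says that, up to this dependence, their construction is the only one.

\section{Multinomial Choice}

We now drop questionnaires and ask for reversals on a single menu.

\subsection{Random Expected Utility}

Fix prizes $x_0<x_1$ and normalize utilities by $u(x_0)=0$ and $u(x_1)=1$. A \emph{random expected utility} rule is given by a distribution $\mu$ over normalized utilities, with the $\sigma$-algebra generated by the maps $u\mapsto u(x)$. The individual draws $u$ and picks the best lottery. As in \citet{sw2026}, we consider only \emph{tie-free} menus, those in which the best lottery is almost surely unique for both individuals. We make no assumption on the support of $\mu$, and atoms are allowed.

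\begin{definition}
Let $v$ be a nonconstant function. We say that $\mu_A$ is a \emph{$v$-shift} of $\mu_B$ if there is a joint distribution of $(u_A,u_B)$ with marginals $\mu_A$ and $\mu_B$ under which, almost surely, either $u_A=u_B$ or
\[
\alpha u_A-\beta u_B=v+\text{constant}\qquad\text{for some }\alpha,\beta\ge0.
\]
\end{definition}

The weights $\alpha$ and $\beta$ may vary across realizations, but $v$ may not.

\begin{theorem}\label{th:reu}
Let $\mu_A\ne\mu_B$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] Anything goes on menus.
\item[(ii)] $\mu_A$ is a $v$-shift of $\mu_B$ for some $v$.
\end{enumerate}
No menu generates a reversal if and only if (ii) holds with a concave $v$.
\end{theorem}

For sufficiency, let $X_A$ and $X_B$ be the lotteries chosen by the coupled utilities. Whenever they differ,
\[
V(X_A-X_B)=\alpha\,U_A(X_A-X_B)+\beta\,U_B(X_B-X_A)>0.
\]
So $V(D)>0$ unless $D=0$, which excludes (i) and, for concave $v$, excludes reversals.

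Necessity is proved in Appendix~\ref{ap:reu}. Mixing two menus mixes the induced lotteries, so the attainable directions again form a convex cone, and separation yields $v$. It follows that $B$ is at least as likely as $A$ to choose the option that $v$ ranks last, when $v$ is indifferent among the others. These inequalities are enough to construct the coupling.

\subsection{Random Parameter Models}

In a random parameter model, individual $i$ maximizes $u_{a_i+\epsilon}$, where $\{u_a\}$ is an ordered family and the shock $\epsilon$ has the same distribution for everyone. For CARA and CRRA we allow more generally any two distinct distributions $\mu_A,\mu_B$ of the coefficient. Let $\nu=\mu_A-\mu_B$, and let $\nu^+$ be its positive part. The mass of $\nu^+$ is the total variation distance between the distributions, which we denote by $\TV$.

\begin{proposition}\label{prop:rpm}
Consider the CARA or the CRRA family.
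\begin{enumerate}
\item[(a)] If $\nu^+$ is concentrated at one point, no menu generates a reversal. Otherwise, for every $S\sccv R$, there are $\theta>0$ and a menu of three lotteries with
\[
L_B-L_A=\theta(S-R).
\]
\item[(b)] If $\nu^+$ is atomless, and $I=\R$ for CARA or $I=(0,\infty)$ for CRRA, then every $\theta\in(0,\TV)$ is attained by such a menu. If $S$ and $R$ have disjoint supports, no menu attains $\theta>\TV$.
\end{enumerate}
\end{proposition}

Part (a) applies whenever $a_A\neq a_B$ and the shock is atomless. It holds on every interval of prizes, however short. On a bounded interval, CARA and CRRA utilities are ranked by $\rel$, so suitably scaled logit noise avoids reversals between any two of them, while random parameters do not. Adding a common probability of choosing uniformly at random does not help, since it only rescales $D$. Part (b) uses small probabilities of extreme prizes. With $\TV=1$ and $\theta=0.99$ it gives the example in the introduction.

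The next result identifies the families on which random parameters are always safe.

\begin{proposition}\label{prop:line}
Let $\{u_a\}_{a\in\cA}$ be an ordered family, where $\cA$ is an interval and $u_a(x)$ is continuous in $a$. The following are equivalent.
\begin{enumerate}
\item[(i)] No menu generates a reversal, for any $a_A>a_B$ and any shock distribution that keeps the coefficients in $\cA$.
\item[(ii)] The family is two-dimensional.
\end{enumerate}
\end{proposition}

Both propositions are proved in Appendix~\ref{ap:rpm}. On a compact range of coefficients, a two-dimensional family consists of mixtures of two utilities, as in \citet{klr2024}. Of the families recommended by \citet{sw2026}, sum-ex and sum-power utilities are of this kind. Equicautious HARA utilities are not.\footnote{For particular shock distributions there are further examples. Let $f$ and $g$ be smooth utilities with $g$ more risk-averse, let $u_a(x)=\ee^{-a}x+f(x)+\ee^ag(x)$ for $a\in\R$, and let the shock have a symmetric unimodal density. Put $m=(a_A+a_B)/2$. Leave the common part of $\mu_A$ and $\mu_B$ in place and match $m+s$ with $m-s$ on the rest. Since $u_{m+s}(x)-u_{m-s}(x)=2\sinh(s)\,(\ee^mg(x)-\ee^{-m}x)$, this is a $v$-shift with $v$ concave.}

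\subsection{Rank-Ordered Models}

The multinomial counterpart of weak utility is the rank-order property of \citet{manski1975}: $\rho^M(X)\ge\rho^M(Y)$ if and only if $U(X)\ge U(Y)$. We call a rank-ordered rule \emph{smooth} if, for each finite $Z$, its choice probabilities are differentiable on triples of distinct lotteries in $\Delta(Z)$, up to the boundary, and the derivative is nonzero wherever the individual is indifferent among all three. Again nothing is required as two lotteries approach each other.

\begin{proposition}\label{prop:rank}
Let $\rho_A$ and $\rho_B$ be smooth rank-ordered rules with $u_A\norel u_B$. Then a menu of three lotteries generates a reversal.
\end{proposition}

Proposition~\ref{prop:rank} is proved in Appendix~\ref{ap:rank}. It shows that the negative conclusion of \citet{sw2026} for multinomial choice does not depend on the perturbed utility form.

\section{Estimation}

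An analyst observes subjects $i=1,\dots,n$ answering the questions of a common questionnaire with frequencies $\lambda_j$. For each subject she fits the model $G(W(X)-W(Y))$ by maximum likelihood over $w$. The subject's noise scale is absorbed into $w$. We assume that $G\colon\R\to(0,1)$ has a continuous positive derivative, that $G(t)+G(-t)=1$, and that $\ln G$ is strictly concave, as in logit and probit. Under the usual conditions \citep{white1982}, the estimate converges to the maximizer of the expected log-likelihood
\[
\Lambda_i(w)=\sum_j\lambda_j\Big[\rho_i(X_j,Y_j)\ln G\big(W(X_j-Y_j)\big)+\rho_i(Y_j,X_j)\ln G\big(W(Y_j-X_j)\big)\Big].
\]

We say that $G$ has the \emph{wrong shape} for a weak utility rule $\rho$ if, whenever $U(X)>U(Y)$, there is no $c$ with
\[
\rho\big(tX+(1-t)Y,\,Y\big)=G(ct)\qquad\text{for all }t\in(0,1].
\]
This is so if the subject is probit and the analyst uses logit, or the reverse. It is also so if the left side does not depend on $t$. The discrepancy may be arbitrarily small. To \emph{extend} a questionnaire is to add questions and multiply the old weights by a common positive factor.

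\begin{theorem}\label{th:estimates}
Let $\rho_1,\dots,\rho_n$ be continuous weak utility rules for $u_1,\dots,u_n$, and suppose that $G$ has the wrong shape for each. Let $\hat u_1,\dots,\hat u_n$ be any utilities such that $u_1,\dots,u_n,\hat u_1,\dots,\hat u_n$ are independent. Then every questionnaire has an extension on which, for every $i$, $\hat u_i$ maximizes $\Lambda_i$ over all functions. Any other maximizer has the same utility difference as $\hat u_i$ on every question.
\end{theorem}

Theorem~\ref{th:estimates} is proved in Appendix~\ref{ap:estimates}. Suppose, for example, that the subjects have distinct CRRA coefficients and probit noise, and that the analyst fits CRRA logit with individual scales. Start from a questionnaire that identifies her parameters. Choose any target scales, and any target coefficients that differ from each other and from the true ones. On some extension, these targets are the unique maximizers.

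This is a worst-case statement, and the added questions may carry most of the weight. It shows that no guarantee about estimated rankings can hold without restrictions on the design. By contrast, under any weak utility rule and any questionnaire, the true utility maximizes the expected share of correctly predicted answers (counting ties as one half), which is the criterion of \citet{manski1975}.

\section{Conclusion}

A comparison of risk aversion survives noise only when one concave function accounts for all the differences between two individuals' choices. For weak utility models this leads to common Fechnerian noise and a bounded curvature ratio. For random expected utility it leads to shifts in a single direction, which CARA and CRRA random parameter models with atomless shocks never satisfy. When no function of any shape accounts for the differences, the direction of the comparison is determined by the choice of questions.

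Our results let the questions range over all lotteries. Apart from Proposition~\ref{prop:rpm}(b), they do not measure the size of reversals. It would be useful to bound that size, and the resulting bias in estimates, on the designs used in practice.

\appendix

\section{Proof of Theorem~\ref{th:dichotomy}}\label{ap:dichotomy}

A point $\xi$ of a set $C\subseteq E$ is \emph{internal} if, for each $\eta\in E$, we have $\xi+t\eta\in C$ for all small $t>0$. We use the algebraic separation theorem: two disjoint nonempty convex subsets of a real vector space, one of which has an internal point, can be separated by a nonzero linear functional \citep[Chapter~5]{ab2006}.

\begin{lemma}\label{lem:separation}
Let $C\subseteq E$ be a convex cone with an internal point. If $C\ne E$, there is a nonconstant $v$ with $V\ge0$ on $C$. If $C$ is disjoint from $-K$, then $v$ can be taken concave.
\end{lemma}

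\begin{proof}
Separate $C$ from a point outside it in the first case, and from $-K$ in the second. A linear functional that is bounded below on a set closed under positive scaling is nonnegative there. So $V\ge0$ on $C$ and, in the second case, on $K$.
\end{proof}

Define
\[
\cD=\{c(X-Y): c>0,\ \rho_A(X,Y)>\rho_B(X,Y)\}.
\]
By \eqref{eq:D}, a nonzero vector is a positive multiple of $D(\cQ)$ for a questionnaire with at most $n$ questions if and only if it is a sum of at most $n$ elements of $\cD$.

\begin{lemma}\label{lem:open}
If the rules are continuous, every point of $\cD$ is internal. Consequently, if a linear functional is nonzero on a subspace $H\subseteq E$ and nonnegative on $\cD\cap H$, it is positive on $\cD\cap H$.
\end{lemma}

\begin{proof}
Let $\rho_A(X,Y)>\rho_B(X,Y)$, and let $P,Q$ be lotteries. For small $\varepsilon>0$ the inequality persists for $(1-\varepsilon)X+\varepsilon P$ and $(1-\varepsilon)Y+\varepsilon Q$. Thus $X-Y+\frac{\varepsilon}{1-\varepsilon}(P-Q)\in\cD$, which proves the first claim. For the second, move from a point of $\cD\cap H$ in a direction of $H$ on which the functional is negative.
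\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
Sufficiency was shown in the text. Let $C$ be the convex cone generated by $\cD$, including $0$. Since the rules differ, $\cD$ is nonempty, and $C$ has an internal point by Lemma~\ref{lem:open}. If (i) fails, then $C\ne E$. If there are no reversals, then $C$ is disjoint from $-K$. Lemma~\ref{lem:separation} gives a nonconstant $v$, concave in the second case, with $V\ge0$ on $\cD$. By Lemma~\ref{lem:open}, $V>0$ on $\cD$, which is (ii).
\end{proof}

\section{Proof of Theorem~\ref{th:weak}}\label{ap:weak}

Let $\rho_A,\rho_B$ be weak utility rules. Write $\pi(\xi)=(U_A(\xi),U_B(\xi))$ and
\[
\cW=\{\xi\in E: U_A(\xi)\ge0\ge U_B(\xi),\ \pi(\xi)\ne0\}.
\]
Comparing choice probabilities with $1/2$ shows that $\cW\subseteq\cD$, and that no $\xi\in\cD$ has $U_A(\xi)\le0\le U_B(\xi)$. So at any point of $\cD\setminus\cW$, the coordinates of $\pi$ are both positive or both negative.

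We state the next lemma for a subspace, because Appendix~\ref{ap:estimates} needs it in that form. Let $H\subseteq E$ be a subspace on which $U_A$ and $U_B$ are linearly independent. Put
\[
\Sigma^{\pm}=\{s>0:\pi(\xi)=\pm(s,1)\text{ for some }\xi\in\cD\cap H\},\qquad \tau=\sup\Sigma^-\in[0,\infty],
\]
with $\tau=0$ if $\Sigma^-$ is empty.

\begin{lemma}\label{lem:plane}
At least one of the following holds.
\begin{enumerate}
\item[(i)] There are $\xi^+,\xi^-\in\cD\cap H$ such that every $\eta\in H$ can be written as $\omega+c^+\xi^++c^-\xi^-$ with $\omega\in\cW\cap H$ and $c^+,c^->0$.
\item[(ii)] $V\ge0$ on $\cD\cap H$, where $V=U_A-\tau U_B$ if $\tau<\infty$ and $V=-U_B$ if $\tau=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s\ge\tau$ for every $s\in\Sigma^+$, then (ii) follows by checking the three kinds of points in $\cD\cap H$. Otherwise there are $\xi^\pm\in\cD\cap H$ with $\pi(\xi^\pm)=\pm(s^\pm,1)$ and $0<s^+<s^-$. Take $t\in(s^+/s^-,1)$ and let $\omega_0=-\xi^+-t\xi^-$. Then $\pi(\omega_0)=(ts^--s^+,\,t-1)$ has a positive first and a negative second coordinate. For any $\eta\in H$ and large $c$, the vector $\omega=\eta+c\omega_0$ lies in $\cW\cap H$, and $\eta=\omega+c\xi^++ct\xi^-$.
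\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Take $H=E$. The implication in \eqref{eq:star} says exactly that $V\ge0$ on $\cD$.

We first show that if $s^-\in\Sigma^-$ and $u_A-s^-u_B$ is not concave, then two questions generate a reversal. There is $\zeta\in K$ with $\pi(\zeta)=(s,1)$ and $0<s<s^-$. Take $\xi^-\in\cD$ with $\pi(\xi^-)=-(s^-,1)$, and take $t\in(s/s^-,1)$. Then $\omega=-\zeta-t\xi^-$ has $\pi(\omega)=(ts^--s,\,t-1)$, so $\omega\in\cW$. Hence $-\zeta=\omega+t\xi^-$ is a sum of two elements of $\cD$.

(a) Suppose that no questionnaire with at most three questions generates a reversal. Then alternative (i) of Lemma~\ref{lem:plane} fails, so (ii) holds. By the previous paragraph, $u_A-su_B$ is concave for every $s\in\Sigma^-$. Thus $\tau\le U_A(\zeta)/U_B(\zeta)$ for all $\zeta\in K$. So $\tau$ is finite, $u_A-\tau u_B$ is concave, and \eqref{eq:star} holds.

(b) Necessity follows from (a). If \eqref{eq:star} holds for some $\tau\ge 0$, then $V>0$ on $\cD$ by Lemma~\ref{lem:open}. This excludes reversals and extends the implication to the case $V(X)=V(Y)$. Since $\cW$ contains a vector with $\pi=(0,-1)$, it also gives $\tau>0$.

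(c) Condition \eqref{eq:accurate} says that $U_A\ge0$ on $\cD$, or equivalently that $\Sigma^-$ is empty. In that case there is no reversal, since $U_A<0$ on $-K$. Otherwise take $s^-\in\Sigma^-$. As $u_A\norel u_B$, the function $u_A-s^-u_B$ is not concave, and two questions generate a reversal.
\end{proof}

\section{Proof of Theorem~\ref{th:fechner}}\label{ap:fechner}

Suppose that the model is reversal-free, and write $d_a=U_a(X)-U_a(Y)$. For $a>b$, Theorem~\ref{th:weak}(b) gives $\tau_{ab}>0$ such that $u_a-\tau_{ab}u_b$ is concave and
\begin{equation}\label{eq:pair}
d_a\ge\tau_{ab}d_b\implies\rho_a(X,Y)\ge\rho_b(X,Y).
\end{equation}
Set $\tau_{ba}=1/\tau_{ab}$ and $\tau_{aa}=1$. Exchanging $X$ and $Y$ shows that \eqref{eq:pair} then holds for all $a$ and $b$. We claim that
\begin{equation}\label{eq:cycle}
\tau_{ab}\tau_{bc}\tau_{ca}=1\qquad\text{for all }a,b,c.
\end{equation}
This is clear if two of the indices coincide.

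Suppose first that $u_a,u_b,u_c$ are independent and that \eqref{eq:cycle} fails. Reversing the cycle if necessary, the product is less than one. Choose $r>1$ with $r^2\tau_{ab}\tau_{bc}\tau_{ca}<1$. By independence, there is a question for which $(d_a,d_b,d_c)$ is a positive multiple of $(1,\,r^2\tau_{bc}\tau_{ca},\,r\tau_{ca})$. It satisfies
\[
d_a>\tau_{ab}d_b,\qquad d_b>\tau_{bc}d_c,\qquad d_c>\tau_{ca}d_a.
\]
These inequalities persist nearby in every $\Delta(Z)^2$. There \eqref{eq:pair} gives $\rho_a\ge\rho_b\ge\rho_c\ge\rho_a$, contradicting nondegeneracy.

Now suppose that $a,b,c$ are distinct and the utilities are not independent. Modulo constants they span a plane, and any two of them span it. Since the family is not two-dimensional, some $u_e$ lies outside this plane. The previous case gives $\tau_{ab}=\tau_{ae}/\tau_{be}$, and likewise for the other two pairs. Multiplying gives \eqref{eq:cycle}.

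Fix $a_0$ and put $\sigma_a=\tau_{aa_0}$, so that $\tau_{ab}=\sigma_a/\sigma_b$. Then $u_a/\sigma_a-u_b/\sigma_b$ is concave for $a>b$. By \eqref{eq:pair}, $d_a/\sigma_a\ge d_b/\sigma_b$ implies $\rho_a(X,Y)\ge\rho_b(X,Y)$. Hence \eqref{eq:fechner} holds with
\[
F_{X,Y}(t)=\sup\{\rho_b(X,Y): d_b/\sigma_b\le t\},
\]
where the supremum of the empty set is zero.\qed

\section{Proof of Theorem~\ref{th:reu}}\label{ap:reu}

We begin with a coupling lemma. A \emph{linear form} on $\R^{\mathbb N}$ is a linear combination of finitely many coordinates.

\begin{lemma}\label{lem:radial}
Let $m_A,m_B$ be Borel probability measures on $\R^{\mathbb N}$ such that
\begin{equation}\label{eq:tails}
m_A(\ell_1>1,\dots,\ell_n>1)\le m_B(\ell_1>1,\dots,\ell_n>1)
\end{equation}
for all $n\ge1$ and all linear forms $\ell_1,\dots,\ell_n$. Then they have a coupling $(y_A,y_B)$ in which, almost surely, $y_A=ry_B$ for some $r\in[0,1]$.
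\end{lemma}

\begin{proof}
Fix a linear form $\ell$ and consider the signed measure
\[
\kappa_\ell(T)=(m_B-m_A)(T\cap\{\ell>1\}).
\]
Let $h$ be another linear form. On $\{\ell>1\}$, as $N\to\infty$, the indicator of $\{Nh>1\}$ tends to that of $\{h>0\}$, and the indicator of $\{\ell+Nh>1\}$ tends to that of $\{h\ge0\}$. By \eqref{eq:tails} and dominated convergence, $\kappa_\ell$ is nonnegative on finite intersections of sets of the forms $\{h>0\}$ and $\{h\ge0\}$. Finite disjoint unions of these intersections form an algebra. By the monotone class theorem, $\kappa_\ell\ge0$ on the $\sigma$-algebra $\mathcal G$ that it generates.

For $y\ne0$, let $|y|$ be the absolute value of its first nonzero coordinate, and call $\omega=y/|y|$ its direction. The sets
\[
T_j^\pm=\{y_1=\dots=y_{j-1}=0,\ \pm y_j>0\}
\]
belong to $\mathcal G$ and partition $\{y\neq0\}$. On $T_j^\pm$, the inequality $\omega_k>c$ reads $y_k\mp cy_j>0$, so the direction is $\mathcal G$-measurable. For $t>0$ and Borel $O$, apply $\kappa_\ell\ge0$ with $\ell=\pm y_j/t$ to $T_j^\pm\cap\{\omega\in O\}$. Summing over $j$ and the sign gives
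\begin{equation}\label{eq:radial}
m_A(\omega\in O,\ |y|>t)\le m_B(\omega\in O,\ |y|>t).
\end{equation}

Let $\gamma_i(O)=m_i(y\ne0,\ \omega\in O)$. Letting $t\to0$ gives $\gamma_A\le\gamma_B$, and $\gamma_B-\gamma_A$ has mass $m_A(\{0\})-m_B(\{0\})$. Match $B$'s mass at the origin with an equal part of $A$'s mass there. Give the rest of $A$'s mass at the origin radius zero and a direction distributed according to $\gamma_B-\gamma_A$. On the unmatched parts, both directions now have distribution $\gamma_B$. By \eqref{eq:radial} for rational $t$, for $\gamma_B$-almost every direction the conditional distribution of $B$'s radius first-order dominates that of $A$'s. Draw a common direction and couple the radii by their conditional quantiles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reu}]
Sufficiency was shown in the text. Necessity takes three steps. Write $d=\delta_{x_1}-\delta_{x_0}$, so that $U(d)=1$ for every normalized utility.

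\medskip\noindent
\emph{Step 1: Separation.} Extend the notions of choice, ties, $L_i$ and $D$ to finite sets $M\subset E$. If $N$ is a lottery that gives positive probability to every prize appearing in $M$, then $N+\varepsilon M$ is a menu for small $\varepsilon>0$, with $D(N+\varepsilon M)=\varepsilon D(M)$. Conversely, every menu is a translate of a subset of $E$. So it suffices to study
\[
C=\{D(M):M\subset E\text{ finite and tie-free}\}.
\]
If $M$ and $M'$ are tie-free, the unique best element of $M+M'$ is almost surely the sum of their best elements. Thus $M+M'$ is tie-free and $D(M+M')=D(M)+D(M')$. Also $D(cM)=cD(M)$ for $c>0$. Hence $C$ is a convex cone.

Since $\mu_A\ne\mu_B$, the Cram\'er--Wold theorem gives $\xi\in E$ such that $U(\xi)$ has different distributions under the two measures. Choose $t$, an atom of neither distribution, at which their distribution functions differ. For a suitable sign, $\xi_0=\pm(\xi-td)$ satisfies $U(\xi_0)\ne0$ almost surely under both measures, and
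\[
\mu_A(U(\xi_0)>0)>\mu_B(U(\xi_0)>0).
\]
The set $\{0,\xi_0\}$ shows that $\xi_0\in C$. For any $\eta\in E$, the inequality persists for $\xi_0+\varepsilon\eta$ when $\varepsilon$ is small, by dominated convergence. Almost every $u$ has $U(\xi_0+\varepsilon\eta)=0$ for at most one $\varepsilon$, so by Fubini's theorem $\{0,\xi_0+\varepsilon\eta\}$ is tie-free for almost every $\varepsilon$. By convexity, $\xi_0$ is an internal point of $C$.

By Lemma~\ref{lem:separation}, if (i) fails there is a nonconstant $v$ with $V\ge0$ on $C$, and if there are no reversals it can be taken concave. It remains to show that $\mu_A$ is a $v$-shift of $\mu_B$ for any nonconstant $v$ with $V\ge0$ on $C$.

\medskip\noindent
\emph{Step 2: Test menus.} The claim does not depend on the prizes used to normalize utilities, so we may assume that $v(x_0)\ne v(x_1)$. It is also unchanged by a positive affine transformation of $v$, and by exchanging $A$ with $B$ while replacing $v$ with $-v$. So assume that $v(x_0)=0$ and $v(x_1)=1$.

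Take a countable dense set $I_0\subset I$ that contains $x_0$ and $x_1$. If $v$ is discontinuous, include in $I_0$ a point of discontinuity and a sequence that witnesses it. Let $m_i$ be the distribution of $y=(u-v)|_{I_0}$ under $\mu_i$. Note that $y$ determines $u$, and that $y(x_0)=y(x_1)=0$.

Let $\ell_1,\dots,\ell_n$ be linear forms. By changing the coefficients of $\ell_j$ at $x_1$ and $x_0$, we obtain $\xi_j\in E$ with $V(\xi_j)=-1$ and $U(\xi_j)=\ell_j(y)-1$ for every normalized $u$. Consider
\[
M_\varepsilon=\{0\}\cup\{j\varepsilon d-\xi_j: j=1,\dots,n\}.
\]
Each $u$ has ties for only finitely many $\varepsilon$, so $M_\varepsilon$ is tie-free for almost every $\varepsilon>0$. The option $0$ is chosen exactly when $\ell_j(y)>1+j\varepsilon$ for all $j$. The other options have $V=1+j\varepsilon$. Hence
\[
V(L_i(M_\varepsilon))\to1-m_i(\ell_1>1,\dots,\ell_n>1)\qquad\text{as }\varepsilon\downarrow0.
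\]
Since $V(D(M_\varepsilon))\ge0$, we obtain \eqref{eq:tails}.

\medskip\noindent
\emph{Step 3: Coupling.} Lemma~\ref{lem:radial} gives a coupling in which
\[
u_A=ru_B+(1-r)v\quad\text{on }I_0,\qquad r\in[0,1].
\]
As $\mu_A\ne\mu_B$, some realization has $r<1$. So $v$ agrees on $I_0$ with a continuous function, and by the choice of $I_0$ it is continuous. The identity therefore holds on all of $I$. If $r=1$, then $u_A=u_B$. Otherwise $v=\frac1{1-r}u_A-\frac r{1-r}u_B$.
\end{proof}

\section{Proofs of Propositions~\ref{prop:rpm} and~\ref{prop:line}}\label{ap:rpm}

Up to positive affine transformations, CARA and CRRA utilities can both be written as
\[
u_a(x)=\int_0^{s}\ee^{\kappa t}\,dt,
\]
where $(\kappa,s)=(-a,x)$ for CARA and $(\kappa,s)=(1-a,\ln x)$ for CRRA. We use this representation in the next lemma and in the proof of Proposition~\ref{prop:rpm}. Let $\|\xi\|=\sum_x|\xi(x)|$.

\begin{lemma}\label{lem:dense}
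Let $m$ be a finite measure on a compact subset of $(0,\infty)$. The functions $a\mapsto U_a(\xi)$ with $\xi\in E$ are dense in $L^2(m)$. If $s$ ranges over all of $\R$, then for every $\varepsilon>0$ those with $\|\xi\|\le\varepsilon$ are already dense.
\end{lemma}

\begin{proof}
Each set of functions is convex and symmetric. If it is not dense, there is a nonzero $h\in L^2(m)$ whose inner product with its members is bounded. Define
\[
\Psi(z)=\int h(a)\int_0^z\ee^{\kappa t}\,dt\,dm(a),\qquad z\in\mathbb C.
\]
This is an entire function of exponential type, with $\Psi(0)=0$.

In the first case the set is a subspace, so the inner products vanish. Taking $\xi=\delta_x-\delta_{x'}$ shows that $\Psi$ is constant on an interval, so $\Psi=0$.

In the second case, taking $\xi=\frac\varepsilon2(\delta_x-\delta_{x'})$ shows that $\Psi$ is bounded on the real axis. On the imaginary axis, $|\Psi(z)|\le|z|\int|h|\,dm$. So $\Psi(z)/z$ is entire, of exponential type, and bounded on both axes. By the Phragm\'en--Lindel\"of principle it is bounded in each quadrant, and by Liouville's theorem it is constant. It tends to zero along the real axis, so again $\Psi=0$.

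In both cases $\Psi'(it)=\int h(a)\ee^{i\kappa t}\,dm(a)=0$ for all real $t$. Uniqueness of Fourier transforms gives $h=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rpm}]
(a) Suppose that $\nu^+$ is concentrated at $a^*$. Couple the coefficients so that they coincide on the common part of $\mu_A$ and $\mu_B$. Elsewhere $A$'s coefficient is $a^*$. So $\mu_A$ is a $u_{a^*}$-shift of $\mu_B$, and there is no reversal by Theorem~\ref{th:reu}.

Otherwise there are disjoint Borel sets $J_1,J_2$ with $\nu(J_1),\nu(J_2)>0$. Let $\zeta=S-R$ and $m=\mu_A+\mu_B$. The function $a\mapsto U_a(\zeta)$ is continuous and positive. Apply Lemma~\ref{lem:dense} on a compact set that carries nearly all of $m$. We obtain $\xi\in E$ such that
\[
\phi(a)=U_a(\xi)/U_a(\zeta)
\]
is within $1/3$ of $\mathbf 1_{J_1}-\mathbf 1_{J_2}$ outside a set of arbitrarily small $m$-measure. Choose $t\in(1/3,2/3)$ with $m(|\phi|=t)=0$. Then $\nu_1=\nu(\phi>t)$ and $\nu_2=\nu(\phi<-t)$ are as close as we like to $\nu(J_1)$ and $\nu(J_2)$, and in particular positive.

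For $\varepsilon\in(0,1)$ let
\begin{gather*}
Y=(1-\varepsilon)S+\varepsilon\frac{|\xi|}{\|\xi\|},\\
X_1=Y+\frac{\theta}{2\nu_1}\Big(\frac{\xi}{t}-\zeta\Big),\qquad
X_2=Y+\frac{\theta}{2\nu_2}\Big(-\frac{\xi}{t}-\zeta\Big),
\end{gather*}
where $|\xi|$ is the measure with masses $|\xi(x)|$. These are lotteries provided that
\begin{equation}\label{eq:feasible}
\frac{\theta}{2\nu_j}\le1-\varepsilon\qquad\text{and}\qquad\frac{3\theta\|\xi\|}{2\nu_j}\le\varepsilon,\qquad j=1,2,
\end{equation}
which holds for small $\theta$. An individual with coefficient $a$ chooses $X_1$ if $\phi(a)>t$, chooses $X_2$ if $\phi(a)<-t$, and chooses $Y$ if $|\phi(a)|<t$. So the menu is tie-free, and
\[
D=\nu_1(X_1-Y)+\nu_2(X_2-Y)=-\theta\zeta.
\]

(b) Since $\nu^+$ is atomless, we can take $\nu(J_1)=\nu(J_2)=\TV/2$. Given $\theta<\TV$, choose $\varepsilon$ with $\theta<(1-\varepsilon)\TV$. By the second part of Lemma~\ref{lem:dense}, we can require $\|\xi\|\le\varepsilon/3$. Then \eqref{eq:feasible} holds once $\nu_1$ and $\nu_2$ are close enough to $\TV/2$.

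For the upper bound, let $p(a)\in[0,1]$ be the probability that the lottery chosen at coefficient $a$ assigns to the support of $S$. If $L_B-L_A=\theta(S-R)$ and the supports are disjoint, then $\theta=-\int p\,d\nu\le\TV$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
We use normalized utilities. Three of them fail to be independent exactly when they lie on a line.

Suppose (ii). Then $u_a=f+t(a)g$ for some functions $f$ and $g$, with $g$ nonconstant. The map $t$ is continuous and injective, so we may take it to be increasing. Let $\bar t=\sup t$, and couple the individuals by giving them the same shock. If $\bar t<\infty$, then $v=f+\bar tg$ is a limit of normalized utilities, so it is concave and nonconstant. In each realization $u_A=ru_B+(1-r)v$ with $r\in[0,1)$. If $\bar t=\infty$, then $v=g=\lim u_a/t(a)$ is concave, and $u_A-u_B$ is a positive multiple of $v$. In both cases Theorem~\ref{th:reu} gives (i).

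Suppose (i). Take $a<c$ in $\cA$ and let $b=(a+c)/2$. Let the baselines be $a_A=b$ and $a_B=a$, and let the shock equal $0$ with probability $2/3$ and $b-a$ with probability $1/3$. By Theorem~\ref{th:reu}, $\mu_A$ is a $v$-shift of $\mu_B$ with $v$ concave. Any coupling gives positive probability to $(u_b,u_a)$, and to $(u_c,u_e)$ for some $e\in\{a,b\}$. So, modulo constants,
\[
v=\alpha u_b-\beta u_a=\alpha'u_c-\beta'u_e
\]
with nonnegative coefficients. If $u_a,u_b,u_c$ were independent, we would have $\alpha'=0$, and $v$ could not be both concave and nonconstant. Hence $u_b$ lies on the line through $u_a$ and $u_c$. By repeated bisection and continuity, so does every utility with coefficient in $[a,c]$. As $a$ and $c$ were arbitrary, (ii) follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:rank}}\label{ap:rank}

Choose lotteries $X_1\ne X_3$ between which both individuals are indifferent, and let $X_2$ be their midpoint. Both individuals choose uniformly from this menu. Let $Z$ be a finite set containing its prizes. For $P=(P_1,P_2,P_3)\in\Delta(Z)^3$, put $X_j^\varepsilon=(1-\varepsilon)X_j+\varepsilon P_j$. By smoothness, individual $i$ chooses $X_j^\varepsilon$ with probability
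\[
\tfrac13+\varepsilon J_j^i(P)+o(\varepsilon),
\]
uniformly in $P$, where the functions $J_j^i$ are affine and sum to zero over $j$.

By the rank-order property, $J_j^i-J_k^i$ vanishes where $U_i(P_j-P_k)=0$, and is nonnegative where $U_i(P_j-P_k)>0$. The former set meets the relative interior of $\Delta(Z)^3$. Hence $J_j^i-J_k^i=c^i_{jk}U_i(P_j-P_k)$ with $c^i_{jk}\ge0$. Summing around the cycle $1,2,3$ shows that the three constants are equal, say to $c_i$. Therefore
\[
J_j^i(P)=c_i\,U_i\big(P_j-\tfrac13(P_1+P_2+P_3)\big).
\]
The derivative is nonzero, so $c_i>0$. Enlarging $Z$ does not change $c_i$.

Since $u_A\norel u_B$, the function $v=c_Au_A-c_Bu_B$ is not concave. Take $S\sccv R$ with $V(\zeta)<0$, where $\zeta=S-R$, and include their prizes in $Z$. For $t\in[0,1]$ let
\[
P_1=tS+(1-t)R,\qquad P_2=S,\qquad P_3=(1-t)S+tR.
\]
Let $q_j$ be $A$'s probability of $X_j^\varepsilon$ minus $B$'s. Uniformly in $t$,
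\[
q_1-q_3=\varepsilon(2t-1)V(\zeta)+o(\varepsilon),\qquad q_2=\tfrac{\varepsilon}{3}V(\zeta)+o(\varepsilon).
\]
Fix a small $\varepsilon$. Then $q_2<0$ for all $t$, and by the intermediate value theorem some $t$ has $q_1=q_3=-q_2/2$. For that $t$,
\[
D=q_2\big(X_2^\varepsilon-\tfrac12X_1^\varepsilon-\tfrac12X_3^\varepsilon\big)=\tfrac12\varepsilon q_2\zeta,
\]
which lies in $-K$.\qed

\section{Proof of Theorem~\ref{th:estimates}}\label{ap:estimates}

Let $\hat\rho_i(X,Y)=G(\hat U_i(X-Y))$. This is a continuous weak utility rule for $\hat u_i$. Define
\[
e_i(X,Y)=\frac{G'(\hat U_i(X-Y))}{\hat\rho_i(X,Y)\,\hat\rho_i(Y,X)}\,\big(\rho_i(X,Y)-\hat\rho_i(X,Y)\big),
\]
so that $e_i(Y,X)=-e_i(X,Y)$. The derivative of $\Lambda_i$ at $\hat u_i$ in direction $w$ is the value of $W$ at the \emph{score}
\[
\sum_j\lambda_je_i(X_j,Y_j)(X_j-Y_j)\in E.
\]
Since $\Lambda_i$ is a strictly concave function of the utility differences, it suffices to find an extension on which all $n$ scores vanish.

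Let $H_i$ be the subspace on which $U_k=\hat U_k=0$ for all $k\ne i$. By independence, $U_i$ and $\hat U_i$ are linearly independent on $H_i$. Note that $e_k(X,Y)=0$ whenever $U_k$ and $\hat U_k$ both vanish at $X-Y$.

\medskip\noindent
\emph{Step 1: One subject.} Apply Lemma~\ref{lem:plane} to the pair $(\rho_i,\hat\rho_i)$ and the subspace $H_i$. Suppose that alternative (ii) holds. By Lemma~\ref{lem:open}, $V>0$ on $\cD\cap H_i$. This set contains vectors with $\pi=(1,0)$ and $\pi=(0,-1)$, so $0<\tau<\infty$. Choose a question with $X-Y\in H_i$, $V(X-Y)=0$ and $U_i(X-Y)>0$. No multiple of $X-Y$ lies in $\cD$, so
\[
\rho_i\big(tX+(1-t)Y,\,Y\big)=G\big(t\,\hat U_i(X-Y)\big)\qquad\text{for all }t\in(0,1].
\]
This contradicts the assumption that $G$ has the wrong shape. So alternative (i) holds, with some vectors $\xi_i^+$ and $\xi_i^-$.

Choose a finite set $Z$ that contains the prizes of the given questionnaire and of the questions that generate the vectors $\xi_i^\pm$. Let $E_Z$ consist of the elements of $E$ supported in $Z$. Enlarge $Z$ so that the $2n$ functionals are linearly independent on $E_Z$. From now on, all lotteries lie in $\Delta(Z)$, and $H_i$ stands for $H_i\cap E_Z$. Then $H_1+\dots+H_n=E_Z$. In Lemma~\ref{lem:plane}(i), $\omega$ lies in $E_Z$ whenever $\eta$ does. Therefore
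\begin{equation}\label{eq:generate}
\{e_i(X,Y)(X-Y): X-Y\in H_i\}\ \text{ generates $H_i$ as a convex cone.}
\end{equation}

\medskip\noindent
\emph{Step 2: All subjects.} We claim that the vectors $\big(e_i(X,Y)(X-Y)\big)_{i=1}^n$ generate $E_Z^n$ as a convex cone. If not, then since this space is finite-dimensional, there are linear functionals $V_1,\dots,V_n$ on $E_Z$, not all zero, such that
\begin{equation}\label{eq:dual}
\sum_ie_i(X,Y)\,V_i(X-Y)\ge0\qquad\text{for every question.}
\end{equation}
When $X-Y\in H_i$, only the $i$th term can be nonzero. So \eqref{eq:generate} gives $V_i=0$ on $H_i$ for every $i$. Since the subspaces sum to $E_Z$, there are $k\ne i$ such that $V_k$ is nonzero on $H_i$.

Choose lotteries $P,Q$ with $P-Q\in H_k$ and $U_k(P-Q)>0>\hat U_k(P-Q)$. By \eqref{eq:generate}, the product $e_i(X,Y)V_k(X-Y)$ takes both signs on questions with $X-Y\in H_i$. It is unchanged when $X$ and $Y$ are exchanged. So among these questions there are some with $V_k(X-Y)<0$ and $e_i(X,Y)$ of either sign. Pick one with $e_i(X,Y)\ne0$ and $e_i(X,Y)V_i(P-Q)\le0$.

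Now consider $X'=(1-\varepsilon)X+\varepsilon P$ and $Y'=(1-\varepsilon)Y+\varepsilon Q$. For small $\varepsilon>0$, continuity implies that $e_i(X',Y')$ has the sign of $e_i(X,Y)$. Since $U_k(X'-Y')>0>\hat U_k(X'-Y')$, we have $e_k(X',Y')>0$. All other terms of \eqref{eq:dual} vanish. So its left side at this question is
\[
\varepsilon\,e_i(X',Y')\,V_i(P-Q)+(1-\varepsilon)\,e_k(X',Y')\,V_k(X-Y)<0,
\]
a contradiction. This proves the claim.

By the claim, the negative of the vector of scores of the given questionnaire is a nonnegative combination of the score vectors of finitely many questions. Add these questions with the corresponding weights, and rescale all weights to sum to one. All $n$ scores then vanish.\qed

\end{document}
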